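\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\supp}{supp}
\newcommand{\err}{\mathrm{err}}

\title{Stabbing Heavy Convex Sets with Few Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(k,\eps)$-net for a point set in $\R^d$ is a set of $k$-flats that meets
every convex set containing an $\eps$ fraction of the points. One way to get
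such a net is to project to $\R^{d-k}$ and lift a weak $\eps$-net, which gives
size roughly $1/\eps^{d-k}$. Har-Peled and Jones asked whether one can do
better. We show that one can. For $k\ge1$, every point set has a $(k,\eps)$-net
of size $O_d(1/\eps^{\alpha})$ with $\alpha=O(\frac dk\log^3 d)$. We also prove
that the exponent must be $\Omega(d/(k+\sqrt d))$. Thus, for all $k\ge\sqrt d$,
the right exponent is $d/k$, up to a factor polylogarithmic in $d$. For example,
for flats of dimension $d/2$ the exponent drops from about $d/2$ to
$O(\log^3 d)$. For flats of fixed codimension, the exponent tends to $1$ as $d$
grows.
\end{abstract}

\section{Introduction}

\noindent\textbf{Notations.}
The constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and a
subscript $d$ allows them to depend on the dimension. Logarithms are natural.
We write $|\cdot|$ for the Euclidean norm of a vector and for the Frobenius norm
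of a matrix. A \emph{projection matrix} is always orthogonal.

\paragraph*{Weak $\eps$-nets.}
Let $P\subset\R^d$ be finite, and call a convex set \emph{heavy} if it contains
at least $\eps|P|$ points of $P$. A \emph{weak $\eps$-net} \cite{HW87} is a set
of points, not necessarily from $P$, that meets every heavy convex set. Alon et
al.\ \cite{ABFK92} proved that its size can be bounded independently of $|P|$.
Chazelle et al.\ \cite{CEGGSW95}, and later Matou\v{s}ek and Wagner \cite{MW04},
obtained size $1/\eps^d$ up to logarithmic factors. The best published bounds
are due to Rubin \cite{R21,R22}. Their exponent is arbitrarily close to $3/2$ in
the plane, and it lies strictly between $d-1$ and $d$ for every $d\ge2$. For a
long time the best lower bound was $\Omega_d(\eps^{-1}\log^{d-1}\eps^{-1})$, by
Bukh et al.\ \cite{BMN11}. Recently, Bhore, Browne and Zheng \cite{BBZ26} showed
that the exponent is at least $\sqrt{d/2}-O(1)$.

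\paragraph*{Nets made of flats.}
Har-Peled and Jones \cite{HJ20} introduced \emph{$(k,\eps)$-nets}, in which the
heavy sets are stabbed by $k$-flats. For the volume measure on a cube and
$k\ge1$, they showed that the optimal size is $\Theta_d(1/\eps^{1-k/d})$. They
left the case of arbitrary point sets as their main open problem. For this case
they observed that $\Omega(1/\eps)$ lines may be needed, and that a weak
$\eps$-net for a projection of $P$ to $\R^{d-k}$ lifts to a $(k,\eps)$-net. They
asked whether this projection construction can be beaten. With Rubin's bounds,
its exponent is larger than $d-k-1$. We know of no earlier improvement on it.

\subsection{Our results \& paper organization}

Let $\beta(d,k)$ be the exponent of $1/\eps$ in the worst-case size of a
smallest $(k,\eps)$-net in $\R^d$ (Definition~\ref{def:net}). We prove that, for
$d\ge2$ and $0\le k<d$,
\[
  \Omega\Bigl(\frac{d}{k+\sqrt d}\Bigr)\;\le\;\beta(d,k)\;\le\;
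  O\Bigl(\frac{d}{k+1}\,\log^3 d\Bigr).
\]
The lower bound is Theorem~\ref{thm:lower}, and the upper bound, which is the
main result, is Theorem~\ref{thm:upper}. For every $k\ge\sqrt d$ they agree up
to a factor of $O(\log^3d)$. In terms of the codimension $q=d-k$, we get
$\beta(d,k)=O(\log^3(2q))$ whenever $k\ge q$. No construction that uses parallel
flats can achieve this, however much weak $\eps$-nets are improved
(Remark~\ref{rem:parallel}). In Appendix~\ref{app:codim} we show that
$\beta(d,d-q)=1+O(\sqrt{q/\log d})$ when $q$ is at most a small constant times
$\log d$.

For large $d$, these results improve on the projection bound for all
$C\log^3d\le k\le d-2$, where $C$ is an absolute constant. They give no new
upper bound for points, or for lines in $\R^3$.

The upper bound is recursive. As in \cite{MW04}, a net of constant size handles
some of the convex sets, and each remaining set is heavier in one of boundedly
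many subproblems. The subproblems in \cite{MW04} come from a simplicial
partition. Ours come from Forster's isotropic position \cite{F02} and an entropy
argument for positive semidefinite matrices. Section~\ref{sec:prelim} sets up
the recursion, and Section~\ref{sec:upper} builds the subproblems.

The entropy argument borrows from communication complexity and quantum
information. Aaronson \cite{A05} describes a quantum state by a short list of
tests that it passes. Brand\~ao and Harrow \cite{BH13} bound the length of such
conditioning by the chain rule. Jain and Zhang \cite{JZ09} pay for each sample
by the mutual information of the inputs, and compressing a message by sampling
goes back to \cite{JRS03}. No background in these areas is needed here. The
lower bound (Section~\ref{sec:lower}) uses the quadratic lift of \cite{BBZ26},
which appeared earlier in range searching \cite{E00}. To defeat flats, we lift
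to matrices of higher rank. For $k=0$ this recovers the order of magnitude of
the exponent in \cite{BBZ26}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formal definition of $(k,\eps)$-net}

All measures are Borel probability measures with compact support. A measure on
$\R^d$ is \emph{regular} if it has a bounded density with respect to volume. A
finite point set is identified with the uniform measure on it.

\begin{definition}\label{def:net}
A finite set $K$ of $k$-flats is a \emph{$(k,\eps)$-net} for a measure $\mu$ on
$\R^d$ if every closed convex set $\Xi$ with $\mu(\Xi)\ge\eps$ meets a flat of
$K$. Let $N(\eps,d,k)$ be the least $N$ such that every measure on $\R^d$ has
such a net of size at most $N$, and put
\[
  \beta(d,k)=\limsup_{\eps\to0}\frac{\log N(\eps,d,k)}{\log(1/\eps)} .
\]
\end{definition}

For a finite point set, closedness is no restriction, since a heavy convex set
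contains a heavy polytope. A $k$-flat contains at most $k+1$ out of
$\lfloor1/\eps\rfloor$ points in general position, so $\beta(d,k)\ge1$.
Projecting and lifting gives
\begin{equation}\label{eq:project}
  \beta(d,k)\le\beta(d-j,k-j)\qquad\text{for }0\le j\le k .
\end{equation}
The next lemma shows that $\beta$ does not change if we allow only finite point
sets, or only regular measures.

\begin{lemma}\label{lem:limit}
If all finite point sets in $\R^d$, or all regular measures on $\R^d$, have
$(k,\eps/2)$-nets of size at most $N$, then $N(\eps,d,k)\le N$.
\end{lemma}

\begin{proof}
Any measure $\mu$ is a weak limit of measures $\mu_j$ of either type, all
supported in one closed ball $B$: convolve with a small ball, and then sample if
finite sets are wanted. Flats that miss $B$ are not needed in a net for $\mu_j$,
and the $k$-flats meeting $B$ form a compact space. So along a subsequence the
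nets for $\mu_j$ converge to a set $K$ of at most $N$ flats. Let $\Xi$ be closed
and convex with $\mu(\Xi)\ge\eps$. Any closed neighborhood of $\Xi\cap B$ of
positive radius has $\mu_j$-measure at least $\eps/2$ for large $j$, so it meets
a flat of $K$. As $K$ is finite, some flat of $K$ meets $\Xi\cap B$.
\end{proof}

From now on,
\[
  n=d+1,\qquad q=d-k,\qquad \theta=\frac{k+1}{n},
\]
and $\Sph$ is the unit sphere in $\R^n$.

\subsection{States and their entropy}

A \emph{state} is a real positive semidefinite $n\times n$ matrix of trace one.
Its entropy $S(\sigma)=-\tr(\sigma\log\sigma)$ is the entropy of its
eigenvalues, so $0\le S(\sigma)\le\log n$. If the range of $\sigma'$ lies in
that of $\sigma$, the relative entropy is
$D(\sigma'\|\sigma)=\tr(\sigma'(\log\sigma'-\log\sigma))$. We use one standard
fact, a special case of the monotonicity of relative entropy \cite{L75}: for a
projection matrix $\Pi$, with $x=\tr(\Pi\sigma)$ and $x'=\tr(\Pi\sigma')$,
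\[
  D(\sigma'\|\sigma)\ge x'\log\frac{x'}{x}+(1-x')\log\frac{1-x'}{1-x}.
\]
Since $\log y\ge2(1-y^{-1/2})$, the right side is at least
$(\sqrt x-\sqrt{x'})^2$. Squaring the inequality
$\sqrt x\le\sqrt{x'}+\sqrt{D(\sigma'\|\sigma)}$ gives, for every $t\in(0,1]$,
\begin{equation}\label{eq:entropy}
  \tr(\Pi\sigma)\le(1+t)\tr(\Pi\sigma')+\frac2t\,D(\sigma'\|\sigma).
\end{equation}

\subsection{Reduction to thin sets on the sphere}

\subsubsection{Isotropic position}

A measure $\mu$ on $\Sph$ is \emph{isotropic} if $\int uu^T\,d\mu(u)=I/n$. For
$p\in\R^d$, let $\hat p=(1,p)\in\R^n$. The following is a version of Forster's
theorem \cite{F02} (see also \cite{T87}), and we include its short proof.

\begin{lemma}\label{lem:forster}
For every regular measure $\mu$ on $\R^d$ there is an invertible matrix
$\Lambda$ such that the image of $\mu$ under
$p\mapsto\Lambda\hat p/|\Lambda\hat p|$ is isotropic.
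\end{lemma}

\begin{proof}
Consider $F(\Lambda)=\int\log|\Lambda\hat p|\,d\mu(p)$ on matrices of
determinant one. By regularity, there is a $C=C(\mu)$ with
$\mu\{p:|\langle\hat p,v\rangle|\le\xi\}\le C\xi$ for all unit vectors $v$ and
all $\xi>0$. So $\int\log|\langle\hat p,v\rangle|\,d\mu$ is bounded below,
uniformly in $v$. Taking $v$ to be a top right singular vector of $\Lambda$
shows that $F(\Lambda)\ge\log\|\Lambda\|_{\mathrm{op}}-C'$. Hence $F$ has a
minimizer $\Lambda$. Let $u=\Lambda\hat p/|\Lambda\hat p|$. For $\tr X=0$,
differentiating $F(e^{\xi X}\Lambda)$ at $\xi=0$ gives $\int u^TXu\,d\mu=0$. So
$\int uu^T\,d\mu$ is a multiple of $I$, and its trace is one.
\end{proof}

\subsubsection{Sets that are not thin are easy to stab}

A set $A\subseteq\Sph$ is \emph{$\delta$-thin} if there is a projection matrix
$\Pi$ of rank $k+1$ with $|\Pi u|\le\delta$ for all $u\in A$. Equivalently, $A$
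lies within distance $\delta$ of a linear subspace of dimension $q$.

\begin{lemma}\label{lem:fat}
For every $\delta>0$ there is a finite set $\mathcal L$ of $(k+1)$-dimensional
subspaces of $\R^n$, such that if $A\subseteq\Sph$ is not $\delta$-thin, then
some $L\in\mathcal L$ contains a positive linear combination of points of $A$.
\end{lemma}

\begin{proof}
If $A$ is not $\delta$-thin, we can pick $a_1,\dots,a_{q+1}\in A$ greedily, each
after the first at distance more than $\delta$ from the span of the earlier
ones. Their Gram determinant is at least $\delta^{2q}$, and the tuples of unit
vectors with this property form a compact set. For such a tuple, let $L$ be
spanned by $a_1+\dots+a_{q+1}$ and the orthogonal complement of the $a_j$. Then
$\dim L=n-q=k+1$. The map $\lambda\mapsto\sum_j\lambda_ja_j \bmod L$, from
$\R^{q+1}$ to $\R^n/L$, is onto, and its kernel is spanned by a vector with
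positive coordinates. Both properties persist, with the same $L$, for all nearby
tuples. Now take a finite subcover.
\end{proof}

\subsubsection{It suffices to amplify thin sets}

\begin{definition}
An \emph{$\alpha$-splitting} of a measure $\mu$ is a finite family of pairs
$(\mu',G)$, where $\mu'$ is a measure with bounded density with respect to
$\mu$, and $G>1$, such that $\sum_{(\mu',G)}G^{-\alpha}\le1/2$. It
\emph{amplifies} a set $A$ if $\mu'(A)\ge G\mu(A)$ for one of its pairs.
\end{definition}

\begin{lemma}\label{lem:recursion}
Let $\alpha,\delta>0$ depend only on $d$ and $k$. Suppose that every isotropic
measure on $\Sph$ has an $\alpha$-splitting that amplifies all $\delta$-thin
Borel sets of positive measure. Then $N(\eps,d,k)=O_d(1/\eps^\alpha)$.
\end{lemma}

\begin{proof}
Take $\mathcal L$ from Lemma~\ref{lem:fat}. By Lemma~\ref{lem:limit}, it is
enough to show that every regular $\mu$ has a $(k,\eps)$-net of size at most
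$2|\mathcal L|/\eps^\alpha$. For $\eps>1$ the empty net works. Every $G$ in an
$\alpha$-splitting is at least $2^{1/\alpha}$, so we may assume inductively that
the claim holds, for all regular measures, with $G\eps$ in place of $\eps$.

Let $\eps\le1$, and let $f(p)=\Lambda\hat p/|\Lambda\hat p|$ be the injective
map given by Lemma~\ref{lem:forster}. For $L\in\mathcal L$, the set
$\{p:\Lambda\hat p\in L\}$ is empty or a $k$-flat. Put these flats in the net.
Next, take the promised splitting of the image of $\mu$. For each of its pairs
$(\mu',G)$, the pullback of $\mu'$ by $f$ is regular, and we add a
$(k,G\eps)$-net for it. The total size is at most
\[
  |\mathcal L|+\sum_{(\mu',G)}\frac{2|\mathcal L|}{(G\eps)^\alpha}
  \le|\mathcal L|+\frac{|\mathcal L|}{\eps^\alpha}
  \le\frac{2|\mathcal L|}{\eps^\alpha}.
\]
Let $\Xi$ be closed and convex with $\mu(\Xi)\ge\eps$, and let
$A=f(\Xi\cap\supp\mu)$. If $A$ is $\delta$-thin, then $\mu'(A)\ge G\eps$ for
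some pair, and the net added for this pair stabs $\Xi$. Otherwise, some
$\Lambda^{-1}L$ contains a positive combination of vectors $\hat p$ with
$p\in\Xi$. Scaling its first coordinate to one gives a point of $\Xi$ on the
flat of $L$.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{lemma}\label{lem:lower}
If $h\ge s\ge1$ are integers with $h(2h+1)\le d$, then
$\beta(d,k)\ge\frac{h}{2s}-\frac{2k}{s^2}-1$.
\end{lemma}

\begin{proof}
In this proof, $c_1,c_2,\dots$ are positive constants depending only on $d$.
Identify the symmetric $2h\times2h$ matrices with a subspace of $\R^d$. Let $X$
be uniform in the cube $[-1,1]^{2h\times s}$, and let $\mu$ be the distribution
of $XX^T$. It is supported in the convex set
$\mathcal D=\{A\succeq0:\tr A\le2hs\}$. If $Q$ is a projection matrix of rank
$j$ on $\R^{2h}$, then $X\mapsto QX$ is an orthogonal projection of rank $js$.
The cube lies between two balls around the origin, so for $0<\xi\le1$,
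\begin{equation}\label{eq:smallball}
  c_1\xi^{js}\le\Pr\bigl[\,|QX|\le\xi\,\bigr]\le c_2\xi^{js}.
\end{equation}

Let $\delta>0$ be small. For $Y$ in the same cube, define the convex set
\[
  C_Y=\{A\in\mathcal D:\tr(Y^TAY)\le\delta^2\}.
\]
If $Q$ has rank $s$ and its range contains the columns of $Y$, then
$\tr(Y^TXX^TY)=|X^TY|^2\le2hs\,|QX|^2$. By \eqref{eq:smallball},
$\mu(C_Y)\ge2\eps$ for all $Y$, where $\eps=c_3\delta^{s^2}$.

Let $K$ be a $(k,\eps)$-net for $\mu$. There is a set $Z\subseteq\mathcal D$
with $|Z|\le c_4|K|\delta^{-2k}$, such that the closed balls $B_A$ of radius
$\delta^2$ around the points $A\in Z$ cover every point of $\mathcal D$ that
lies on a flat of $K$. For $A\in Z$, let $Q_A$ project onto the span of $h$
orthonormal eigenvectors of $A$ with the largest eigenvalues. Call $A$
\emph{large} if these $h$ eigenvalues are all at least $\delta$, and
\emph{small} otherwise.

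If $A$ is large and $B_A$ meets $C_Y$, then
\[
  \delta\,|Q_AY|^2\le\tr(Y^TAY)\le\delta^2+\delta^2|Y|^2\le(1+2hs)\delta^2 .
\]
By \eqref{eq:smallball}, this has probability at most $c_5\delta^{hs/2}$ for a
uniformly random $Y$.

If $A$ is small, then its other $h$ eigenvalues are less than $\delta$. So every
$A'\in B_A$ has $\tr((I-Q_A)A')<h\delta+h\delta^2\le2h\delta$, and the halfspace
$H_A=\{A':\tr((I-Q_A)A')\ge2h\delta\}$ misses $B_A$. The complement of $H_A$ has
measure $\Pr[\,|(I-Q_A)X|^2<2h\delta\,]$, which is also at most
$c_5\delta^{hs/2}$ for a suitable $c_5$.

Suppose that $c_5|Z|\delta^{hs/2}\le\eps$. Then there is a $Y$ such that $C_Y$
misses $B_A$ for all large $A$. Intersect $C_Y$ with the halfspaces $H_A$ of all
small $A$. The result is a closed convex subset of $\mathcal D$, of measure at
least $2\eps-\eps$, that misses every ball $B_A$ and hence every flat of $K$.
This is a contradiction. Thus $|K|\ge c_6\delta^{s^2+2k-hs/2}$, and the lemma
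follows since $\eps=c_3\delta^{s^2}$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all $0\le k<d$, we have $\beta(d,k)=\Omega\bigl(d/(k+\sqrt d)\bigr)$.
\end{theorem}

\begin{proof}
Since $\beta\ge1$, we may assume that $d\ge3$. Let $h=\Theta(\sqrt d)$ be the
largest integer with $h(2h+1)\le d$, and let $s=\lfloor8k/h\rfloor+1$, so that
$2k/s^2<h/(4s)$. Then $\beta(d,k)\ge h/(4s)-1$. This is Lemma~\ref{lem:lower} if
$s\le h$, and it is trivial otherwise. Adding $\beta(d,k)\ge1$ gives
$2\beta(d,k)\ge h/(4s)\ge h^2/(32k+4h)$.
\end{proof}

\section{Constructing $(k,\eps)$-nets for arbitrary measures}\label{sec:upper}

By Lemma~\ref{lem:recursion}, our task is to split an isotropic measure. We give
a random point of the sphere a sequence of labels, each less informative than
the one before. The subproblems are the distributions of the point given one
label.

\subsection{Preliminaries}

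An \emph{ensemble} is a finite set $W$ of labels, a positive probability vector
$\mu$ on $W$, and a state $\rho_w$ for each $w\in W$. A \emph{channel} on it is
a finite set $Y$ of outputs, a distribution $p(\cdot\mid w)$ on $Y$ for each
$w\in W$, and a state $\sigma_y$ for each $y\in Y$. The \emph{mean}, the
\emph{bias} and the \emph{width} of the channel are, respectively,
\[
  m(w)=\sum_yp(y\mid w)\,\sigma_y,\qquad
  \sum_w\mu(w)\bigl(m(w)-\rho_w\bigr),\qquad
  \sum_y\max_wp(y\mid w).
\]

Fix an ensemble and parameters $g>0$, $T\ge1$ and $t\in(0,1]$. A \emph{test} is
a pair $z=(\nu_z,\Pi_z)$, where $\nu_z$ is a probability vector on $W$ with
$\nu_z\le e^g\mu$ in every coordinate, and $\Pi_z$ is a projection matrix. Define
\[
  \loss(m,z)=\sum_w\nu_z(w)\tr\bigl(\Pi_z(m(w)-e^{2t}\rho_w)\bigr),
\]
\[
  \eta=\frac{11\log n}{tT},\qquad
  \omega=1+\bigl(1+T\max(1,g/t)\bigr)e^{Tg}.
\]
We want a channel with few outputs and with small loss on every test. The number
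of outputs should depend mainly on $Tg$, and hardly at all on $|W|$. We first
handle a random test.

\begin{lemma}\label{lem:random}
For every finitely supported distribution $\pi$ on tests, there is a channel with
zero bias and width at most $\omega$ whose mean satisfies
$\E_{z\sim\pi}\loss(m,z)\le\eta$.
\end{lemma}

\begin{proof}
Let $\bar\nu=\E_{z\sim\pi}\nu_z$. When $\bar\nu(w)>0$, put
\[
  \lambda_w(z)=\frac{\pi(z)\nu_z(w)}{\bar\nu(w)},\qquad
  \kappa(w)=\log\frac{e^g\mu(w)}{\bar\nu(w)}\ge0,
\]
and otherwise put $\kappa(w)=\infty$. Then $\lambda_w$ is a distribution on
tests, and $\lambda_w\le e^{\kappa(w)}\pi$. Below, sums weighted by $\bar\nu$
range over its support. By Jensen's inequality,
\begin{equation}\label{eq:kappa}
  \sum_w\bar\nu(w)\kappa(w)
  =g+\sum_w\bar\nu(w)\log\frac{\mu(w)}{\bar\nu(w)}\le g .
\end{equation}

\emph{The channel.} Let $B=Tg$, $\tau=\min(t,g)$ and
$L=\lfloor B/\tau\rfloor+1$. For $l=1,\dots,L$, let
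\[
  V_l=\{w:(l-1)\tau\le\kappa(w)<l\tau\},\qquad
  J_l=\lfloor B/(l\tau)\rfloor+1 .
\]
Let $V_\infty$ consist of the other labels, all of which have $\kappa(w)>B$. On
input $w\in V_l$, pick $j\in\{0,\dots,J_l-1\}$ uniformly, draw $z_1,\dots,z_j$
independently from $\lambda_w$, and output $y=(l,z_1,\dots,z_j)$. On input
$w\in V_\infty$, output a fixed symbol. Discard outputs that never occur, and
set $\sigma_y=\E[\rho_w\mid y]$, where the input $w$ is drawn from $\mu$. The
bias is then zero. Since $jl\tau\le B$, every $w$ satisfies
\[
  p(l,z_1,\dots,z_j\mid w)\le J_l^{-1}e^B\,\pi(z_1)\cdots\pi(z_j).
\]
Summing over the outputs, the width is at most $1+Le^B\le\omega$.

\emph{The loss on one class.} For $\bar\nu(w)>0$, define two numbers in $[0,1]$,
\[
  a(w)=\E_{z\sim\lambda_w}\tr(\Pi_z\rho_w),\qquad
  b(w)=\E_{z\sim\lambda_w}\tr(\Pi_zm(w)).
\]
We have $\E_{z\sim\pi}\loss(m,z)=\sum_w\bar\nu(w)(b(w)-e^{2t}a(w))$.

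Fix $l\le L$ with $V_l\neq\emptyset$. Draw $w$ from $\mu$ conditioned on $V_l$,
and draw $z_1,z_2,\dots$ independently from $\lambda_w$. Let
$\sigma_j=\E[\rho_w\mid z_1,\dots,z_j]$, which is the state of the output
$(l,z_1,\dots,z_j)$. The $\sigma_j$ form a martingale. Hence the range of
$\sigma_{j+1}$ lies in that of $\sigma_j$, and
\[
  \E\,D(\sigma_{j+1}\|\sigma_j)=\E\,S(\sigma_j)-\E\,S(\sigma_{j+1}).
\]
By the definition of $\sigma_{j+1}$, we have
$\E\tr(\Pi_{z_{j+1}}\sigma_{j+1})=\E\tr(\Pi_{z_{j+1}}\rho_w)=\E\,a(w)$. Also,
given $w$, the test $z_{j+1}$ is independent of $\sigma_j$. So the average of
$\E\tr(\Pi_{z_{j+1}}\sigma_j)$ over $0\le j<J_l$ is $\E\,b(w)$. Apply
\eqref{eq:entropy} to $\Pi_{z_{j+1}}$, $\sigma_j$ and $\sigma_{j+1}$, take
expectations, and average over $j$. The entropies telescope, and
$J_l>B/(l\tau)$, so
\[
  \E\,b(w)\le(1+t)\,\E\,a(w)+\frac{2\log n}{tJ_l}
  \le(1+t)\,\E\,a(w)+\frac{2\log n}{tB}\,l\tau .
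\]
On $V_l$, the ratio $\bar\nu/\mu=e^{g-\kappa}$ varies by a factor of at most
$e^\tau\le e^t\le e$, and $l\tau\le\kappa(w)+g$. Changing the weights from $\mu$
to $\bar\nu$ therefore gives
\begin{equation}\label{eq:class}
  \sum_{w\in V_l}\bar\nu(w)b(w)\le\sum_{w\in V_l}\bar\nu(w)
  \Bigl(e^{2t}a(w)+\frac{2e\log n}{tB}\bigl(\kappa(w)+g\bigr)\Bigr).
\end{equation}

\emph{The total loss.} Inequality \eqref{eq:class} also holds for $V_\infty$,
because there $b(w)\le1\le\kappa(w)/B$. Summing over all classes and using
\eqref{eq:kappa}, the expected loss is at most $4eg\log n/(tB)\le\eta$.
\end{proof}

Let $\|X\|_1$ be the sum of the absolute values of the entries of $X$. For a
projection matrix $\Pi$ we have $|\tr(\Pi X)|\le\|X\|_1$. For a state $\sigma$
we have $\|\sigma\|_1\le(\sum_i\sqrt{\sigma_{ii}})^2\le n$.

\begin{lemma}\label{lem:compress}
For every $\zeta\in(0,1)$ there is a channel with at most
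\[
  N=\bigl\lceil32\,\omega^2n^4\zeta^{-2}\log(4n^2|W|)\bigr\rceil
\]
outputs, whose bias has $\|\cdot\|_1$-norm at most $\zeta$, and whose loss is at
most $\eta+\zeta$ on every test.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of means of channels with zero bias and width at
most $\omega$. It is bounded. It is also convex, since two channels can be mixed
using disjoint sets of outputs. The loss is affine in $m$. So by
Lemma~\ref{lem:random} and the minimax theorem, for any finite set of tests,
some $m$ in the closure of $\mathcal M$ has loss at most $\eta$ on all of them.
By compactness, a single $m$ in the closure does this for all tests.
Approximating it, we obtain a channel $(Y,p,\sigma)$ with zero bias and width
$\omega'\le\omega$, whose mean $m$ has loss at most $\eta+\zeta/2$ on every test.

It remains to reduce the number of outputs. Let $h(y)=\max_wp(y\mid w)$. Draw
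$y_1,\dots,y_N$ independently from the distribution $h/\omega'$, and put
\[
  x_i(w)=\frac{\omega'\,p(y_i\mid w)}{h(y_i)}\in[0,\omega],\qquad
  \tilde m(w)=\frac1N\sum_{i=1}^Nx_i(w)\,\sigma_{y_i}.
\]
Then $\E\,\tilde m(w)=m(w)$. Let $\xi=\zeta/(4n^2)$. By Hoeffding's inequality,
a given entry of $\tilde m(w)-m(w)$ exceeds $\xi$ in absolute value with
probability at most $2\exp(-N\xi^2/(2\omega^2))\le1/(2n^2|W|)$. Fix a sample for
which this happens for no entry and no $w$. Then
$s(w)=\tr\tilde m(w)=\frac1N\sum_ix_i(w)$ satisfies $|s(w)-1|\le n\xi<1$.

On input $w$, the new channel outputs $i\in\{1,\dots,N\}$ with probability
$x_i(w)/(Ns(w))$, and the state of $i$ is $\sigma_{y_i}$. Its mean is
$\hat m(w)=\tilde m(w)/s(w)$, and for every $w$,
\[
  \|\hat m(w)-m(w)\|_1\le|1-s(w)|\,\|\hat m(w)\|_1+\|\tilde m(w)-m(w)\|_1
  \le2n^2\xi=\zeta/2 .
\]
Both claims follow.
\end{proof}

\subsection{Construction}

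Let $\mu$ be an isotropic measure on $\Sph$. Set
\[
  R=\lceil\log_2n\rceil+2,\quad t=\frac1R,\quad
  T=\frac{1100R^2\log n}{\theta},\quad \zeta=\frac{\theta}{100R},\quad
  \delta=\frac{\sqrt\theta}{20}.
\]
With these choices, $\eta=\zeta$. For $i=0,\dots,R$, let $g_i=2^{R-i}\theta/4$.
Thus $n\theta\le g_0\le2n$ and $g_R=\theta/4$.

Let $u$ be drawn from $\mu$. We define a Markov chain $u,w_0,w_1,\dots,w_R$, in
which $w_i$ takes values in a finite set $W_i$ and has distribution $\mu_i$.
Each $w\in W_i$ carries a state $\rho_{i,w}$, so that level $i$ is an ensemble.
Labels of probability zero are discarded.

\paragraph*{Base case: level $0$.}
Partition $\Sph$ into at most $(1+4/\delta)^n$ Borel cells of diameter at most
$\delta$, using a maximal $(\delta/2)$-separated set. Let $w_0$ be the cell
containing $u$, and let $\rho_{0,w}=\E[uu^T\mid w_0=w]$.

\paragraph*{Induction: level $i+1$.}
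Apply Lemma~\ref{lem:compress} to the ensemble of level $i$, with $g=g_i$. Let
$w_{i+1}$ be the output of this channel on input $w_i$. The states of level
$i+1$ are those of the channel.

\paragraph*{The splitting.}
For $0\le i\le R$ and $w\in W_i$, let $\mu^{i,w}$ be the distribution of $u$
given $w_i=w$. Its density with respect to $\mu$ is at most $1/\mu_i(w)$. The
splitting consists of all pairs $(\mu^{i,w},e^{g_i})$.

\paragraph*{Intuition.}
The projection matrix $\Pi$ of a thin set $A$ distinguishes $A$ from the rest of
the sphere. The value $\tr(\Pi\rho_{i,w_i})$ is about $\theta$ on average, and
at level $0$ it is much smaller for points of $A$. If $A$ is much denser in some
label of level $i$, then it is amplified. If not, then $A$ defines a test, so
the distinction survives the passage to level $i+1$, where the number of labels
is only about the square root of what it was. The last level forces a
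contradiction, since there the labels of $A$ are distributed almost like those
of the whole sphere.

\subsection{Analysis}

\begin{lemma}\label{lem:size}
The constructed family is an $\alpha$-splitting, for some
$\alpha=O(\theta^{-1}\log^3n)$ that depends only on $d$ and $k$.
\end{lemma}

\begin{proof}
We show by induction that $\log|W_i|\le CTg_i$, for a large absolute constant
$C$. For $i=0$, we have $\log|W_0|\le n\log(81\sqrt n)$, while
$Tg_0\ge1100R^2n\log n$. The quantities $T$, $R$, $1/\zeta$ and $g_i$ are all
$n^{O(1)}$. So in the step from level $i$ to level $i+1$ we have
$\log\omega\le Tg_i+O(\log n)$. By the induction hypothesis,
$\log\log(4n^2|W_i|)\le\log C+O(\log n)$. Lemma~\ref{lem:compress} now gives
\[
  \log|W_{i+1}|\le2Tg_i+\log C+O(\log n)=4Tg_{i+1}+\log C+O(\log n).
\]
This is at most $CTg_{i+1}$ if $C$ is large enough, because
$Tg_{i+1}\ge T\theta/4=275R^2\log n$. Taking $\alpha=(C+1)T$, we get
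\[
  \sum_{i=0}^R|W_i|e^{-\alpha g_i}\le(R+1)e^{-T\theta/4}\le\frac12 .
  \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:correct}
The constructed family amplifies every $\delta$-thin Borel set $A$ with
$\mu(A)>0$.
\end{lemma}

\begin{proof}
Suppose it does not amplify $A$. Let $\nu_i$ be the distribution of $w_i$ given
$u\in A$. By Bayes' rule,
\[
  \nu_i(w)=\frac{\mu^{i,w}(A)}{\mu(A)}\,\mu_i(w)\le e^{g_i}\mu_i(w)
  \qquad\text{for all }i\text{ and }w\in W_i .
\]
Let $\Pi$ be a projection matrix of rank $k+1$ with $|\Pi u|\le\delta$ on $A$,
and put
\[
  \err_i=\sum_{w\in W_i}\nu_i(w)\tr(\Pi\rho_{i,w}).
\]

We first bound $\err_R$ from above. On a cell that meets $A$ we have
$|\Pi u|\le2\delta$, so $\err_0\le4\delta^2=\theta/100$. For $i<R$, the pair
$(\nu_i,\Pi)$ is a test for level $i$ with $g=g_i$. If $m$ is the mean of the
channel used there, then $\err_{i+1}=\sum_w\nu_i(w)\tr(\Pi m(w))$, by the Markov
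property. Lemma~\ref{lem:compress} gives
$\err_{i+1}\le e^{2/R}\err_i+2\zeta$. Therefore
\begin{equation}\label{eq:small}
  \err_R\le e^2\Bigl(\frac{\theta}{100}+2R\zeta\Bigr)=0.03\,e^2\theta
  <\frac\theta4 .
\end{equation}

On the other hand, isotropy says that $\sum_w\mu_0(w)\rho_{0,w}=I/n$. From one
level to the next, the average state changes by the bias of the channel. Hence
\[
  \sum_w\mu_R(w)\tr(\Pi\rho_{R,w})\ge\frac{k+1}{n}-R\zeta=0.99\,\theta .
\]
The numbers $1-\tr(\Pi\rho_{R,w})$ are nonnegative, and
$\nu_R\le e^{\theta/4}\mu_R$. So
\[
  1-\err_R\le e^{\theta/4}(1-0.99\,\theta)\le e^{-0.74\,\theta}
  \le1-0.37\,\theta ,
\]
where we used $e^{-x}\le1-x/2$ on $[0,1]$. This contradicts \eqref{eq:small}.
\end{proof}

Lemmas~\ref{lem:recursion}, \ref{lem:size} and \ref{lem:correct} together give
the main theorem.

\begin{theorem}\label{thm:upper}
Let $d\ge2$, $0\le k<d$ and $\eps\in(0,1)$. Every finite point set in $\R^d$,
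and more generally every compactly supported probability measure, has a
$(k,\eps)$-net of size $O_d(1/\eps^\alpha)$, where
\[
  \alpha=O\Bigl(\frac{d}{k+1}\,\log^3d\Bigr).
\]
Moreover, if $k\ge q=d-k$, then $\beta(d,k)=O(\log^3(2q))$.
\end{theorem}

The last statement follows from the first, since
$\beta(d,k)\le\beta(2q,q)$ by \eqref{eq:project}.

\begin{remark}\label{rem:parallel}
Nets made of parallel flats need exponent $\Omega(\sqrt q)$, even if their
direction is chosen after seeing the points. To see this, take a set in $\R^q$
whose weak nets have size $1/\eps^{\Omega(\sqrt q)}$, from \cite{BBZ26} or from
Theorem~\ref{thm:lower} with $k=0$. Let $P$ consist of $\binom dq$ disjoint
copies of it, one parallel to each $q$-dimensional coordinate subspace of
$\R^d$. Any linear map from $\R^d$ onto $\R^q$ is injective on one of these
subspaces. So a $(k,\eps)$-net of parallel flats for $P$ projects to a weak
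$\binom dq\eps$-net for an affine copy of the original set. For $k\ge q$, flats
in many directions thus reduce the exponent from at least $\Omega(\sqrt q)$ to
$O(\log^3(2q))$.
\end{remark}

\section{Conclusions}

For $k\ge\sqrt d$, the exponent of $(k,\eps)$-nets is now known up to a factor
of $O(\log^3d)$. We do not know whether any logarithmic factor is needed. In
particular, is $\beta(2k,k)$ bounded by an absolute constant?

The range $k<\sqrt d$ remains open. Flats of dimension $\lceil\sqrt d\rceil$
achieve exponent $O(\sqrt d\log^3d)$, which nearly matches the lower bound of
\cite{BBZ26} for points. It is natural to ask whether points can do as well. The
smallest open case with $k\ge1$ is that of lines in $\R^3$, where the exponent
lies between $1$ and $3/2$.

\appendix

\section{$(k,\eps)$-nets of small codimension}\label{app:codim}

When $q=d-k$ is small, a thin set can be covered by few balls at every scale.
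This leads to a simpler splitting, with exponent close to the trivial lower
bound of $1$.

\begin{theorem}\label{thm:codim}
Let $\ell=\log\frac{d+1}{4}$. If $1\le q\le\ell/20$, then
$\beta(d,d-q)\le1+6\sqrt{5q/\ell}$.
\end{theorem}

\begin{proof}
Put $\gamma=\sqrt{5q/\ell}\le1/2$ and $\alpha=1+6\gamma$. For $j\ge0$, put
$r_j=8^{-j}$ and $\ell_j=(1+\gamma)^j\ell$. Fix $J\ge1$ with
$(1+4/r_J)^ne^{-\ell_J}\le1/8$, and let $\delta=r_J$. We verify the hypothesis
of Lemma~\ref{lem:recursion}.

Let $\mu$ be isotropic, and let $B(u,r)$ denote a closed ball. Call $u\in\Sph$
\emph{$j$-light} if $\mu(B(u,r_j))\le e^{-\ell_j}$. Unit vectors at distance at
most $1$ have inner product at least $1/2$. So isotropy gives
$\mu(B(u,1))\le4/n$, and every point is $0$-light. Let $U_*$ be the set of
$J$-light points. The sphere is covered by at most $(1+4/r_J)^n$ sets of
diameter at most $r_J$, so $\mu(U_*)\le1/8$. Every other point lies in one of
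the sets
\[
  U_j=\{u: u\text{ is $j$-light but not $(j+1)$-light}\},\qquad 0\le j<J .
\]
Let $Z_j$ be a maximal subset of $U_j$ with pairwise distances greater than
$r_j/4=2r_{j+1}$. The balls $B(z,r_{j+1})$, for $z\in Z_j$, are disjoint, so
$|Z_j|\le e^{\ell_{j+1}}$.

The splitting contains $\mu$ conditioned on $U_*$, with $G=4$, if $\mu(U_*)>0$.
For each $j<J$ and $z\in Z_j$, it also contains $\mu$ conditioned on
$B(z,r_j)$, with
\[
  G_j=2^{-j-2}\,(17\cdot8^j)^{-q}\,e^{\ell_j}.
\]
We have $\gamma\ell_j\ge\gamma(1+\gamma j)\ell\ge\gamma^2\ell(j+1)=5q(j+1)$.
Hence $\log G_j\ge\ell_j-5q(j+1)\ge(1-\gamma)\ell_j$. Since
$\alpha(1-\gamma)\ge1+2\gamma$,
\[
  4^{-\alpha}+\sum_{j<J}|Z_j|G_j^{-\alpha}
  \le\frac14+\sum_{j\ge0}e^{-\gamma\ell_j}
  \le\frac14+\sum_{j\ge0}e^{-5(j+1)}<\frac12 .
\]
So this is an $\alpha$-splitting.

Let $A$ be a $\delta$-thin Borel set with $\mu(A)>0$. If
$\mu(A\cap U_*)\ge\mu(A)/2$, then the pair of $U_*$ amplifies $A$. Otherwise,
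$\mu(A\cap U_j)\ge2^{-j-2}\mu(A)$ for some $j<J$. The unit ball of a
$q$-dimensional subspace is covered by at most $(17\cdot8^j)^q$ balls of radius
$r_j/8$. As $\delta\le r_j/8$, the set $A$ is covered by the same number of
balls of radius $r_j/4$. The part of $A\cap U_j$ in any one of them has diameter
at most $r_j/2$, so by the maximality of $Z_j$ it lies in some $B(z,r_j)$ with
$z\in Z_j$. For the heaviest part, this gives
\[
  \mu\bigl(A\cap B(z,r_j)\bigr)\ge2^{-j-2}(17\cdot8^j)^{-q}\mu(A)
  \ge G_j\,\mu(A)\,\mu\bigl(B(z,r_j)\bigr),
\]
because $z$ is $j$-light. Thus $A$ is amplified.
\end{proof}

\end{document}
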